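# Optimal finite-sample bounds for occupancy probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decrouez, Grabchak and Paris bounded the expected mass of the letters seen exactly $r$ times in a sample of size $n$, in terms of the counting function of the distribution. We determine the best possible upper and lower bounds for every envelope of the counting function and all $r<n$, up to the contribution of a single letter. An explicit form of our bound improves theirs by a factor of at least $\sqrt{\min(r+1,n-r)}$ for every distribution. It has the sharp constant for regularly varying envelopes, uniformly in $r=o(n)$. It also holds with exponentially high probability, with leading constant one and a second-order term of optimal order.

## 1. Setting and previous results

Let $X_1,\dots,X_n$ be independent with law $P=(p_k)_{k\ge1}$. Let $\xi_k$ be the number of occurrences of letter $k$. Throughout, $0\le r<n$, and
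$$K_{n,r}=\sum_k\mathbf 1\{\xi_k=r\},\qquad M_{n,r}=\sum_kp_k\mathbf 1\{\xi_k=r\},\qquad \nu(x)=\#\{k:p_k\ge x\}.$$
Put
$$b(x)=\binom nr x^r(1-x)^{n-r},\qquad f(x)=xb(x),\qquad x_j=\frac{r+j}{n+j},\qquad \omega=f(x_1).$$
The function $x^jb(x)$ increases up to $x_j$ and then decreases. Also
$$\mathbb EM_{n,r}=\sum_kf(p_k)=x_1\,\mathbb EK_{n+1,r+1}.$$
Thus $\omega$ is the most that one letter can contribute to $\mathbb EM_{n,r}$.

**Expectations.** The main theorem of Decrouez, Grabchak and Paris [DGP, Theorem 2.1] states that $\mathbb EM_{n,r}\le B(\nu)$, where
$$B(\nu)=\inf_{0\le\varepsilon\le1}\left\{\frac{c(r)\nu(\varepsilon)}n+2^{r+1}\binom nr\int_0^\varepsilon\nu(x/2)\,x^r(1-x/2)^{n-r}dx\right\}.\tag{1}$$
Here $c(0)=1/e$ and $c(r)=e(r+1)/\sqrt\pi$ for $r\ge1$. For fixed $r$ and regularly varying $\nu$, this has the right order in $n$. I know of no later improvement.

For $r=0$, Berend and Kontorovich [BK] described the maximizers on a finite alphabet. Other bounds use the accrual function [OD], the plateau length [BK], or doubling ratios of $\nu$ [DGP, Theorems 2.2 and 2.3].

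**Deviations.** Ben-Hamou, Boucheron and Ohannessian [BBO, Proposition 3.5] proved that, for $r\ge1$,
$$\mathbb P\big(|K_{n,r}-\mathbb EK_{n,r}|\ge2\sqrt{v_{n,r}t}+2t/3\big)\le4e^{-t},\tag{2}$$
where
$$v_{n,r}=2\min\Big\{\sum_{j\ge r}\mathbb EK_{n,j},\ \max\big(r\mathbb EK_{n,r},(r+1)\mathbb EK_{n,r+1}\big)\Big\}.$$
Distribution-dependent tail bounds for $M_{n,0}$ are in [BBO, M]. For general $r$, Drukh and Mansour [DM] bounded the error of the Good–Turing estimator of $M_{n,r}$ by $r^{1/4}n^{-1/2}+r/n$, up to logarithmic factors. Distribution-free mean-square bounds are in [P, Y].

## 2. New results

### The optimal bounds

Let $l,u$ be non-increasing sequences with $0\le l_k\le u_k\le1$ and $\sum l_k\le1\le\sum u_k\le\infty$. Write $\nu_u(x)=\#\{k:u_k\ge x\}$, define $\nu_l$ likewise, and set
$$\mathcal P(l,u)=\{P:\ \nu_l\le\nu\le\nu_u\text{ on }(0,1]\}.$$
Up to relabelling, these are the probability vectors with $l_k\le p_k\le u_k$.

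Every hypothesis $\nu\le g$, with $g$ non-increasing and left-continuous, has this form. Take $l=0$ and $u_k=\sup\{x\in(0,1]:g(x)\ge k\}$, with $\sup\emptyset=0$. Then $\nu_u=\lfloor g\rfloor$.

Define
$$U=\inf_{\lambda\in\mathbb R}\Big\{\lambda+\sum_k\max_{l_k\le x\le u_k}(f(x)-\lambda x)\Big\},\qquad
L=\sup_{\lambda\in\mathbb R}\Big\{\lambda+\sum_k\min_{l_k\le x\le u_k}(f(x)-\lambda x)\Big\}.$$
At $\lambda=0$ the two expressions in braces are
$$U_0=\int_0^{x_1}\nu_uf'\,dx+\int_{x_1}^1\nu_lf'\,dx,\qquad L_0=\sum_k\min\{f(l_k),f(u_k)\}.$$

**Theorem 1.**

(a) For all $l,u,n,r$,
$$U-\omega\le\sup_{\mathcal P(l,u)}\mathbb EM_{n,r}\le U,\qquad L\le\inf_{\mathcal P(l,u)}\mathbb EM_{n,r}\le L+\omega .$$

(b) Suppose $\sum l_k<1<\sum u_k<\infty$. There is an integer $J$, independent of $n$ and $r$, such that the supremum lies in $[U_0-J\omega,U_0]$ and the infimum lies in $[L_0,L_0+J\omega]$.

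(c) Suppose $l=0$ and $\sum u_k<\infty$. Then the supremum is attained. For every maximizer, sorted in decreasing order, there are $\tau$ and $0\le j<j'\le\infty$ such that
$$p_k=u_k\ \ (k<j),\qquad p_k=\min(u_k,\tau)\ \ (j<k<j'),\qquad p_k=0\ \ (k>j').$$

No bound valid on $\mathcal P(l,u)$ can therefore improve on $U$ or $L$ by more than $\omega$. For the count $\mathbb EK_{n+1,r+1}$, the gap is $\omega/x_1=b(x_1)<1$. Part (c) extends the shape of the maximizers found in [BK] to all $r$ and all summable envelopes.

### An explicit bound and sharp constants

For $g\ge0$, define
$$H(g)=\int_0^{x_1}gf'\,dx=\binom nr\int_0^{x_1}g(x)\,x^r(1-x)^{n-r-1}\big(r+1-(n+1)x\big)\,dx .$$
Like $B$, the functional $H$ is monotone in its argument.

**Theorem 2.** For every $P$, $n$ and $r$,
$$\mathbb EM_{n,r}\le H(\nu)\le\frac{B(\nu)}{\sqrt{\min(r+1,n-r)}} .$$

Write $s=r+1$. Let $\gamma(\cdot,\cdot)$ and $\Gamma(\cdot,\cdot)$ be the lower and upper incomplete gamma functions. For $0\le\alpha<1$, put
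$$A(\alpha,r)=\frac{s^{s-\alpha}e^{-s}+\alpha\,\gamma(s-\alpha,s)}{r!}.$$

**Theorem 3.**

(a) If $\nu(x)\le Cx^{-\alpha}$ on $(0,1]$, then
$$\mathbb EM_{n,r}\le C\,A(\alpha,r)\,(n+1)^{\alpha-1}\sqrt{\frac{n+1}{n-r}}.$$

(b) Suppose $\sum u_k>1$ and $g=\nu_u$ is unbounded and regularly varying at $0$ with index $-\alpha$. If $n\to\infty$ and $r=o(n)$, then
$$\sup_{\nu\le g}\mathbb EM_{n,r}\sim H(g)\sim A(\alpha,r)\,\frac{s^\alpha g(s/n)}n .$$

(c) Suppose $\sum l_k<1<\sum u_k$. Suppose also that $\nu_l(x)\sim C_-x^{-\alpha}$ and $\nu_u(x)\sim C_+x^{-\alpha}$ as $x\to0$, where $0<\alpha<1$ and $0<C_-<C_+$. Put $\rho=(C_+/C_-)^{1/\alpha}$ and $y=s\log\rho/(\rho-1)$. For fixed $r$,
$$\inf_{\mathcal P(l,u)}\mathbb EM_{n,r}\sim\frac{\alpha}{r!}\big[C_-\gamma(s-\alpha,y)+C_+\Gamma(s-\alpha,\rho y)\big]n^{\alpha-1}.$$

By (b), the constant in (a) is optimal. For example, $A(1/2,0)\approx1.115$, whereas [DGP, Corollary 2.2] gives about $5.208$. As $r\to\infty$ we have $A(\alpha,r)\sim r^{1/2-\alpha}/\sqrt{2\pi}$, whereas the constant in that corollary grows exponentially. Unlike the rate-optimal lower bound of [DGP], part (c) needs no doubling condition on $\nu$.

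### The bound holds with high probability

Put $V=\sum_kp_k^2b(p_k)$ and $W=\sum_k\max_{0\le x\le p_k}x^2b(x)$.

**Theorem 4.** Let $t>0$.

(a) For every $P$, we have $V\le W\le x_2H(\nu)$ and
$$\mathbb P\big(M_{n,r}>\mathbb EM_{n,r}+2\sqrt{Wt}+x_2t\big)\le e^{-t},\qquad
\mathbb P\big(M_{n,r}<\mathbb EM_{n,r}-2\sqrt{Vt}\big)\le e^{-t}.$$
In particular, if $\nu\le g$, then with probability at least $1-e^{-t}$,
$$\sqrt{M_{n,r}}\le\sqrt{H(g)}+\sqrt{\frac{(r+2)t}{n+2}} .\tag{3}$$

(b) For every $P$ and $r\ge1$,
$$\mathbb P\Big(|K_{n,r}-\mathbb EK_{n,r}|>2\sqrt{t\,\mathbb EK_{n,r}}+2t/3\Big)\le2e^{-t}.$$

(c) In the setting of Theorem 3(b), assume $H(g)/x_1\to\infty$, which is automatic for fixed $r$. Let $\Phi$ be the standard normal distribution function. For every $z>0$,
$$\liminf_{n\to\infty}\ \sup_{\nu\le g}\ \mathbb P\Big(M_{n,r}>H(g)+\frac z3\sqrt{(1-\alpha)x_2H(g)}\Big)\ge1-\Phi(z).$$

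In the setting of (c), fix $t\ge1$. For large $n$, the worst-case $(1-e^{-t})$-quantile of $M_{n,r}$ is then
$$H(g)+\Theta\Big(\sqrt{(r+1)H(g)\,t/n}\Big),$$
with constants depending only on $\alpha$.

Part (b) improves (2) for every distribution, since $v_{n,r}\ge2\mathbb EK_{n,r}$. For power laws $v_{n,r}\sim2r\,\mathbb EK_{n,r}$, so the variance factor improves by $2r$. The new content of the concentration inequalities is the case $r\ge1$; I claim no improvement on [BBO, M] for $r=0$.

Section 7 extends the upper bound of Theorem 1 to metric spaces.

## 3. Proof of Theorem 1

**(a)** We use a duality argument of Shapley–Folkman type; compare [AE]. To treat both bounds together, let $h=f$ or $h=-f$. Then $h(0)=0$, the oscillation of $h$ is $\omega$, and $h$ has a finite Lipschitz constant $\Lambda$. Put
$$d_k(\lambda)=\max_{l_k\le x\le u_k}(h(x)-\lambda x),\qquad D(\lambda)=\lambda+\sum_kd_k(\lambda).$$
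The series is well defined in $(-\infty,\infty]$, because $d_k(\lambda)\ge-(\Lambda+|\lambda|)l_k$. Every feasible $p$ satisfies
$$\sum_kh(p_k)=\lambda+\sum_k(h(p_k)-\lambda p_k)\le D(\lambda).$$
It remains to prove that $\sup_p\sum_k h(p_k)\ge\inf D-\omega$.

*Case 1: $\sum u_k<\infty$.* Each $d_k$ is convex and $u_k$-Lipschitz, and $D$ is finite, convex and continuous. On $[\Lambda,\infty)$, $D$ has slope $1-\sum l_k\ge0$. On $(-\infty,-\Lambda]$, it has slope $1-\sum u_k\le0$. Hence it has a minimizer $\lambda\in[-\Lambda,\Lambda]$.

Let $v_k$ and $w_k$ be the smallest and largest maximizers in the definition of $d_k(\lambda)$. The right and left derivatives of $d_k$ at $\lambda$ are $-v_k$ and $-w_k$. Dominated convergence permits termwise one-sided differentiation, so minimality gives
$$\sum v_k\le1\le\sum w_k .$$
If $\sum w_k=1$, then $w$ is feasible and attains $D(\lambda)$.

Otherwise, let $j\ge1$ be the least index with $\sum_{k\le j}w_k+\sum_{k>j}v_k\ge1$. Set $q_k=w_k$ for $k<j$ and $q_k=v_k$ for $k>j$. Choose $q_j=\theta v_j+(1-\theta)w_j$, with $\theta\in[0,1]$, so that $\sum q_k=1$. Every coordinate other than the $j$-th attains $d_k(\lambda)$, and both $v_j$ and $w_j$ attain $d_j(\lambda)$. Therefore
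$$D(\lambda)-\sum_kh(q_k)=\theta h(v_j)+(1-\theta)h(w_j)-h(q_j)\le\omega .$$

*Case 2: $\sum u_k=\infty$.* Replace $u_k$ by $l_k$ for $k>m$. For large $m$ this gives a nonempty subclass covered by Case 1. Its dual functions $D_m$ increase pointwise to $D$ and have minimizers $\lambda_m\in[-\Lambda,\Lambda]$.

Pass to a subsequence along which $\lambda_m\to\lambda$. For each fixed $i$,
$$\liminf_m D_m(\lambda_m)\ge\lim_m D_i(\lambda_m)=D_i(\lambda).$$
Letting $i\to\infty$ gives $\liminf_m\min D_m\ge\inf D$, and Case 1 finishes the proof.

**(b)** Choose $J$ such that
$$\sum_{k\le J}l_k+\sum_{k>J}u_k\le1\le\sum_{k\le J}u_k+\sum_{k>J}l_k .$$
Any choice of $p_k\in[l_k,u_k]$ for $k>J$ can then be completed to a feasible vector. Choose these coordinates to maximize $f$, or to minimize it. Relative to $U_0$ or $L_0$, each of the first $J$ coordinates loses at most $\omega$.

**(c)** The set $\{p:0\le p_k\le u_k,\ \sum p_k=1\}$ is compact in $\ell^1$, and the objective is continuous. So a maximizer exists. Sorting it preserves feasibility.

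We have
$$f''(x)=\binom nr x^{r-1}(1-x)^{n-r-2}\big[n(n+1)x^2-2n(r+1)x+r(r+1)\big].$$
The quadratic is nonnegative at $0$ and $1$ and negative at $x_1$, so its roots satisfy $0\le z_1<z_2\le1$. A sorted maximizer has two properties.

* If $k<k'$ and $p_k,p_{k'}$ lie both in $(0,z_1)$ or both in $(z_2,1]$, then $p_k=u_k$. Otherwise, by strict convexity, moving a little mass from $k'$ to $k$ would increase the objective.
* If $p_k>p_{k'}$ lie in $[z_1,z_2]$, then $p_{k'}=u_{k'}$. Otherwise, by strict concavity, moving a little mass from $k$ to $k'$ would increase the objective.

Let $j$ be the number of entries exceeding $z_2$. Let $\tau$ be the largest entry in $[z_1,z_2]$, or $z_1$ if there is none. Let $j'=\max(j+1,\sup\{k:p_k>0\})$. The two properties give the stated form. ∎

## 4. Proof of Theorem 2

Write $\mathrm{Po}(y;k)=e^{-y}y^k/k!$, which is largest at $y=k$. The Stirling ratios $\kappa_k=k!\,e^kk^{-k-1/2}$ decrease to $\sqrt{2\pi}$, and $\mathrm{Po}(k;k)=1/(\kappa_k\sqrt k)$. Hence
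$$b(x)=\frac{\mathrm{Po}(nx;r)\,\mathrm{Po}(n-nx;n-r)}{\mathrm{Po}(n;n)}\le\sqrt{\frac n{n-r}}\ \mathrm{Po}(nx;r).\tag{4}$$
With $N=n+1$, we have $\omega=x_1\binom Ns x_1^s(1-x_1)^{N-s}$. The same identity gives
$$\omega=\frac{s^se^{-s}}{r!\,N}\sqrt{\frac N{N-s}}\ \frac{\kappa_N}{\kappa_{N-s}}\le\sqrt{\frac{s}{2\pi N(N-s)}} .\tag{5}$$

By Tonelli's theorem,
$$H(\nu)=\sum_kf(\min(p_k,x_1))\ge\mathbb EM_{n,r}.$$
Since $0\le f'\le sb$ on $[0,x_1]$ and $\nu$ is non-increasing, every $\varepsilon\in[0,1]$ satisfies
$$H(\nu)\le\omega\,\nu(\varepsilon)+s\int_0^\varepsilon\nu(x)b(x)\,dx.\tag{6}$$

We compare (6) with (1) term by term. Let $m=\min(s,N-s)$. The second term of (6) is at most $s2^{-s}$ times the second term of (1), and $s2^{-s}\le s^{-1/2}\le m^{-1/2}$.

For the first term, if $r=0$ then $m=1$ and $\omega\le1/(en)$. If $r\ge1$, then (5) gives
$$\frac{n\omega}{c(r)}\le\frac1{e\sqrt2}\sqrt{\frac1s+\frac1{N-s}}\le\frac1{e\sqrt m}.$$
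Taking the infimum over $\varepsilon$ completes the proof. ∎

## 5. Proof of Theorem 3

Let $Z\in(0,1]$ have distribution function $f(x_1z)/\omega$. Then
$$H(g)=\omega\,\mathbb E\,g(x_1Z).\tag{7}$$
Let $Z_s\in(0,1]$ have distribution function $(ze^{1-z})^s$. For $0<z\le1$,
$$\mathbb P(Z\le z)=z^s\Big(1+\frac{s(1-z)}{n-r}\Big)^{n-r}\le\mathbb P(Z_s\le z)\le ez .\tag{8}$$
Integration by parts gives $\mathbb EZ_s^{-\alpha}=1+\alpha e^ss^{\alpha-s}\gamma(s-\alpha,s)$. Equivalently,
$$A(\alpha,r)=\frac{s^{s-\alpha}e^{-s}}{r!}\,\mathbb EZ_s^{-\alpha}.\tag{9}$$

**(a)** By (8), $\mathbb EZ^{-\alpha}\le\mathbb EZ_s^{-\alpha}$. Apply (7) to $g(x)=Cx^{-\alpha}$. Then use (9), the equality in (5), and $\kappa_N\le\kappa_{N-s}$.

**(b)** Since $\alpha<1$, we have $\sum u_k=\int_0^1g<\infty$. Theorem 1(b) applies with $l=0$ and $U_0=H(g)$. Moreover $H(g)/\omega\ge g(x_1)\to\infty$. This proves the first equivalence.

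Fix $\beta\in(\alpha,1)$. By the uniform convergence theorem, $g(x_1z)/g(x_1)\to z^{-\alpha}$ locally uniformly on $(0,1]$. By Potter's bound, this ratio is eventually at most $2z^{-\beta}$ on all of $(0,1]$. See [BGT, §1.5] for both facts. By (8), the variables $Z^{-\beta}$ and $Z_s^{-\beta}$ are uniformly integrable over all $n$ and $r$.

Every subsequence has a further subsequence on which $r$ is constant or tends to infinity. In the first case, (8) shows that $Z\to Z_s$ in law. In the second, it shows that $Z$ and $Z_s$ both tend to $1$ in probability. In either case,
$$\mathbb E\,g(x_1Z)\sim g(x_1)\,\mathbb EZ_s^{-\alpha}.$$
By (5), $\omega\sim s^se^{-s}/(r!\,n)$, and also $g(x_1)\sim g(s/n)$. Now (7) and (9) give the second equivalence.

The large-$r$ asymptotics of $A$ stated in Section 2 follow from (9), Stirling's formula and $\mathbb EZ_s^{-\alpha}\to1$.

**(c)** By Theorem 1(b), the infimum is $L_0+O(1/n)$. The hypotheses say that $l_k\sim(C_-/k)^{1/\alpha}$ and $u_k\sim(C_+/k)^{1/\alpha}$. Also $nf(z/n)\to\phi(z):=z^se^{-z}/r!$ locally uniformly. With $k=\lceil n^\alpha t\rceil$,
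$$n^{1-\alpha}L_0=\int_0^\infty\min\{nf(l_k),nf(u_k)\}\,dt .$$
The integrand is at most $\min(n\omega,nu_k)=O(\min(1,t^{-1/\alpha}))$, uniformly in $n$. Dominated convergence and the substitution $z=(C_-/t)^{1/\alpha}$ give the limit
$$\alpha C_-\int_0^\infty\min\{\phi(z),\phi(\rho z)\}\,z^{-\alpha-1}dz .$$
We have $\phi(z)\le\phi(\rho z)$ exactly when $z\le y$. Split the integral at $y$ and use $C_-\rho^\alpha=C_+$. ∎

## 6. Proof of Theorem 4

For $r\ge1$, the indicators $\mathbf 1\{\xi_k=r\}$ are not monotone in the counts, so negative association does not apply to them. We use instead a multinomial version of the Brascamp–Lieb type inequalities of [CLL, BCLM]. I do not claim this lemma as new, but give a direct proof.

**Lemma.** For finitely many functions $\varphi_k\ge0$,
$$\mathbb E\prod_k\varphi_k(\xi_k)\le\prod_k\big(\mathbb E\,\varphi_k(\xi_k)^2\big)^{1/2}.$$

*Proof.* Merge all remaining letters into one letter carrying the function $1$, and discard letters of mass zero. The alphabet is now finite.

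Let $n=1$. By continuity and homogeneity we may assume $\varphi_k(0)=1$. With $y_k=\varphi_k(1)$, the claim is
$$\Big(\sum_kp_ky_k\Big)^2\le\prod_k\big(1+p_k(y_k^2-1)\big).\tag{10}$$
All factors on the right are nonnegative.

Merge two letters with masses $p,q$ and values $x,y$ into one with mass $p+q$ and value $z=(px+qy)/(p+q)$. The left side is unchanged. The right side does not increase, because $p+q\le1$ gives
$$\begin{aligned}
&\big(1+p(x^2-1)\big)\big(1+q(y^2-1)\big)-\big(1+(p+q)(z^2-1)\big)\\
&\qquad=pq\Big[\frac{(x-y)^2}{p+q}+(x^2-1)(y^2-1)\Big]\ge pq\,(xy-1)^2\ge0 .
\end{aligned}$$
Repeated merging leaves one letter, for which (10) is an equality.

For general $n$, condition on $X_1,\dots,X_{n-1}$ and apply the case $n=1$ to $X_n$. This replaces $\varphi_k$ by
$$i\mapsto\big((1-p_k)\varphi_k(i)^2+p_k\varphi_k(i+1)^2\big)^{1/2},$$
evaluated at the count among the first $n-1$ observations. Induction completes the proof. ∎

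Let $S=\sum_ka_k\mathbf 1\{\xi_k=r\}$, where either $a_k=p_k$, or $a_k=1$ and $r\ge1$. The lemma and $\log(1+x)\le x$ give, for all real $\theta$,
$$\log\mathbb Ee^{\theta(S-\mathbb ES)}\le\frac12\sum_kb(p_k)\big(e^{2\theta a_k}-1-2\theta a_k\big).\tag{11}$$
Since $S$ is bounded, bounded convergence justifies the passage from finite to infinite sums.

We use the following standard fact [BLM, §2.4]. If $\log\mathbb Ee^{\theta Y}\le v\theta^2/(1-c\theta)$ for $0<\theta<1/c$, then
$$\mathbb P(Y>2\sqrt{vt}+ct)\le e^{-t}.\tag{12}$$

**(a)** For $\theta<0$, the right side of (11) is at most $V\theta^2$. This gives the lower tail.

For the upper tail, put $F_j(p)=\max_{0\le x\le p}x^jb(x)$. The maximum is attained at $\min(p,x_j)$, so $F_j(p)\le x_jF_{j-1}(p)$. In particular,
$$V\le W=\sum_kF_2(p_k)\le x_2\sum_kF_1(p_k)=x_2H(\nu).$$
Since $x_i\le ix_2/2$ for $i\ge2$, we also have, for $j\ge2$,
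$$\sum_kp_k^jb(p_k)\le W\prod_{i=3}^jx_i\le W\,\frac{j!}2\Big(\frac{x_2}2\Big)^{j-2}.$$
Expanding the exponential in (11) yields
$$\log\mathbb Ee^{\theta(M_{n,r}-\mathbb EM_{n,r})}\le\frac{W\theta^2}{1-x_2\theta},\qquad0<\theta<1/x_2 .$$
Now (12) gives the upper tail. Substituting $\mathbb EM_{n,r}\le H(g)$ and $W\le x_2H(g)$ gives (3).

**(b)** With $a_k=1$, the right side of (11) is at most $\theta^2\,\mathbb EK_{n,r}/(1-2|\theta|/3)$ for $|\theta|<3/2$. Apply (12) to both tails.

**(c)** Write $H=H(g)$. As in the proof of Theorem 1(b), choose a feasible $P$ with $p_k=\min(u_k,x_1)$ for $k>J$. These letters have total mass $\eta\to0$.

The total variation distance between $\mathrm{Bin}(n,\eta)$ and $\mathrm{Poisson}(n\eta)$ is at most $\eta$ [BH]. So $(\xi_k)_{k>J}$ is within total variation $\eta$ of independent Poisson variables $(\zeta_k)_{k>J}$ with means $np_k$. It therefore suffices to prove the claim with $M_{n,r}$ replaced by
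$$Y=\sum_{k>J}p_k\mathbf 1\{\zeta_k=r\}.$$

By (4),
$$\mathbb EY\ge\sqrt{1-r/n}\,(H-J\omega)\ge H-x_1H-Jx_1=H-o\big(\sqrt{x_1H}\big).$$
The last step holds because $H$ is bounded, $x_1\to0$ and $H/x_1\to\infty$.

Put $q=\mathrm{Po}(nx_1;r)$. Then $q\le e^{-1}+o(1)$, and (4) gives $x_1q\ge(1-o(1))\omega$. Keeping only the letters of mass $x_1$,
$$\operatorname{Var}Y\ge(g(x_1)-J)\,x_1^2q(1-q)\ge(1-e^{-1}-o(1))\,x_1\,\omega g(x_1).$$
Section 5 showed that $H\sim\omega g(x_1)\mathbb EZ_s^{-\alpha}$, and (8) gives $\mathbb EZ_s^{-\alpha}\le e/(1-\alpha)$. Also $x_2\le2x_1$ and $(1-e^{-1})/(2e)>1/9$. Hence, for large $n$,
$$\operatorname{Var}Y\ge(1-\alpha)x_2H/9.$$
The summands of $Y$ are independent and bounded by $x_1=o(\sqrt{\operatorname{Var}Y})$. Lindeberg's central limit theorem completes the proof. ∎

## 7. Metric spaces

Let $P$ be a Borel probability on a separable metric space, and fix $\delta>0$. Following [DGP, §3.4], let $M^{(\delta)}_{n,r}$ be the mass of the points at distance less than $\delta$ from exactly $r$ observations.

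Let $h(y)$ be the mass of the open $\delta$-ball around $y$. Call a set *separated* if its pairwise distances are at least $\delta$. Let $\mathcal N(x)$ be the supremum of the sizes of separated subsets of $\{y\in\operatorname{supp}P:h(y)\ge x\}$.

**Theorem 5.** If $\mathcal N\le\nu_u$ on $(0,1]$, then $\mathbb EM^{(\delta)}_{n,r}\le U$, where $U$ is computed with $l=0$. In particular, $\mathbb EM^{(\delta)}_{n,r}\le\omega\,\mathcal N(0)$.

*Proof.* By separability, $P$-almost every $y$ lies in the support and has $h(y)>0$. We use the Caro–Wei argument for independent sets in graphs.

In an infinite sample, select $X_i$ if $h(X_i)\ge x$ and $X_i$ is at distance at least $\delta$ from all earlier observations. The selected points are separated. Computing their expected number gives
$$\int_{h\ge x}\frac{dP}h=\sum_{i\ge1}\int_{h\ge x}(1-h)^{i-1}dP\le\mathcal N(x).$$

Let $G_\lambda(x)=\max_{0\le z\le x}(f(z)-\lambda z)$. This function is continuous and non-decreasing, and $G_\lambda(0)=0$. By Tonelli's theorem,
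$$\mathbb EM^{(\delta)}_{n,r}=\int\frac{f(h)}h\,dP\le\lambda+\int\frac{G_\lambda(h)}h\,dP\le\lambda+\int_0^1\nu_u\,dG_\lambda=\lambda+\sum_kG_\lambda(u_k).$$
Take the infimum over $\lambda$. For the last assertion, take $u_k=\mathbf 1\{k\le\mathcal N(0)\}$ and $\lambda=0$. ∎

If the support is itself separated, then $\mathcal N=\nu$ on $(0,1]$ and $M^{(\delta)}_{n,r}=M_{n,r}$. By Theorem 1, the bound is therefore optimal up to $\omega$ over metric spaces. For totally bounded supports, it replaces the $\delta/2$-covering number in [DGP, Theorem 3.1] by the $\delta$-packing number, which is never larger, and it covers every $r<n$.
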